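\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4,amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Alph{section}}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{con}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem*{defin}{Definition}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\ud{\mathrm{d}}
\def\pd{\partial}
\def\hX{\hat{X}}
\def\gotn{\mathfrak{n}}
\def\ccC{\mathcal{C}}
\def\II{\mathrm{II}}
\def\Sing{\operatorname{Sing}}
\def\pair#1#2{\langle #1,#2\rangle}

\title{Projective automorphisms of singular Legendrian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buczy\'nski proved that a connected group of projective automorphisms of a smooth nonlinear Legendrian variety preserves the contact structure. He conjectured the same for every irreducible indecomposable Legendrian variety $X\subset\P^{2d+1}$.

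We disprove the conjecture and find, in every dimension, the optimal bound on the singular locus under which it holds. If $d\le 2$ or $\dim\Sing X<\min(3,d-2)$, then all projective automorphisms of $X$ preserve the contact structure. For every $d\ge3$ there is a counterexample with $\dim\Sing X=\min(3,d-2)$. There is also a normal counterexample. For arbitrary singularities we characterise the counterexamples and show that a unipotent normal subgroup accounts for the failure.

One of the constructions also gives smooth Legendrian varieties of general type in every dimension at least $3$ and with every Picard rank at least $2$.

\medskip
\noindent\textbf{keywords:} Legendrian variety, contact structure, automorphism group, dual variety.
\end{abstract}

\section{Introduction}

\subsection{State of the art}

Let $(V,\omega)$ be a complex symplectic vector space. A subvariety $X\subset\P(V)$ is \textbf{Legendrian} if its affine cone $\hX$ is Lagrangian. It is \textbf{decomposable} if $\hX=\hX_1\times\hX_2$ for Lagrangian cones in the summands of a nontrivial symplectic splitting $V=V_1\oplus V_2$. Contact structures on $\P(V)$ correspond to symplectic forms on $V$ up to scale.

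By \cite{Bu06} (see \cite[Thm~A.9]{Bu09}), the Lie algebra of the stabiliser of $X$ in $\mathbf{Sp}(V)$ is isomorphic to the space $I_2(X)$ of quadrics containing $X$. So the quadrics describe all infinitesimal projective automorphisms of $X$ whenever these preserve the contact structure. A decomposable variety has other automorphisms, obtained by scaling the two factors independently. This was expected to be the only obstruction.

\begin{con}[{\cite[Conj.~1.1]{Bu07}, \cite[Conj.~F.1]{Bu09}}]\label{conj}
If $X\subset\P(V)$ is an irreducible indecomposable Legendrian variety, then each connected subgroup of $\mathbf{PGL}(V)$ preserving $X$ preserves the contact structure.
\end{con}

Janeczko and Jelonek \cite[Cor.~6.4]{JJ} proved this when the Gauss image of $X$ is nondegenerate in the Lagrangian Grassmannian. Buczy\'nski \cite{Bu07}, \cite[Thm~A.11]{Bu09} proved it for smooth $X$. He showed more precisely that a counterexample carries a nilpotent endomorphism, a nonzero power of which maps $\hX$ into its singular locus \cite[Thm~F.2]{Bu09}. The case of isolated singularities can also be deduced from this statement. We know of no later progress on the conjecture.

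\subsection{Topics of the paper}

We call a contact structure \textbf{compatible} with $X$ if $X$ is Legendrian for it. The main result is the following, where the empty set has dimension $-1$.

\begin{theo}\label{main}\hfill
\begin{itemize}
\item[(i)] Let $X\subset\P^{2d+1}$ be an irreducible indecomposable Legendrian variety. Assume that $d\le2$ or
\[
\dim\Sing X<\min(3,\,d-2).
\]
Then only one contact structure is compatible with $X$. In particular, every projective automorphism of $X$ preserves it.
\item[(ii)] For every $d\ge3$ there is an irreducible indecomposable Legendrian variety $X\subset\P^{2d+1}$ with
\[
\dim\Sing X=\min(3,\,d-2)
\]
and with a one-parameter group of projective automorphisms which preserves no compatible contact structure.
\item[(iii)] There is a normal irreducible indecomposable Legendrian variety in $\P^{15}$, with toric singularities, which has such a one-parameter group.
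\end{itemize}
\end{theo}

Thus Conjecture~\ref{conj} holds exactly in dimensions at most $2$. Part (i) applies to the whole automorphism group, and not only to its identity component.

The smallest counterexample is easy to write down. Let $\sigma$ be the $\mathbf{SL}_2$-invariant symplectic form on binary cubics. On pairs of cubics put $\omega((f,g),(f',g'))=\sigma(f,g')+\sigma(g,f')$. The pairs $(t l^3,l^2m)$, with $t\in\C$ and $l,m$ linear forms, make up the cone over a Legendrian threefold in $\P^7$. The map $(f,g)\mapsto(f,g+sf)$ preserves this cone and adds $2s\,\sigma(f,f')$ to $\omega$.

Every counterexample has a similar origin. To state this we need a definition.

\begin{defin}
An \textbf{isotropic projection} of $X$ is a linear surjection $p\colon V\to E$ onto a nonzero symplectic vector space $(E,\sigma)$, such that $\ker p$ is $\omega$-coisotropic and the variety $\overline{p(\hX)}$ is $\sigma$-isotropic.
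\end{defin}

\begin{theo}\label{structure}
Let $X\subset\P(V)$ be an irreducible indecomposable Legendrian variety of positive dimension. Let $G\subset\mathbf{PGL}(V)$ be its stabiliser, $G_\omega\subset G$ the subgroup preserving the given contact structure, and $\ccC(X)$ the set of compatible contact structures.
\begin{itemize}
\item[(i)] $\ccC(X)$ is an affine space, on which a connected unipotent normal subgroup $N\subset G$ acts transitively. Hence
\[
G=N\cdot G_\omega,\qquad \dim G=\dim I_2(X)+\dim\ccC(X).
\]
\item[(ii)] Every reductive subgroup of $G$, connected or not, preserves some compatible contact structure.
\item[(iii)] $\ccC(X)$ has more than one point if and only if $X$ has an isotropic projection. In that case some one-parameter subgroup of $G$ has no fixed point in $\ccC(X)$.
\end{itemize}
\end{theo}

Two of our examples are conormal varieties. These also contribute to the second topic of \cite{Bu09}, the construction of smooth examples. Smooth Legendrian varieties of general type, of dimension $e\ge3$ and Picard rank $\rho$, are obtained in \cite[Thm~A.16]{Bu09} when $\rho\ge e+3$ or $e\le27$.

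\begin{theo}\label{picard}
For all $e\ge3$ and $\rho\ge2$ there is a smooth irreducible Legendrian variety in $\P^{2e+1}$ with ample canonical bundle and Picard group $\Z^\rho$.
\end{theo}

Section~\ref{notation} fixes the notation. Theorem~\ref{structure} is proved in Section~\ref{compatible}. Section~\ref{preservation}, which contains most of the work, proves Theorem~\ref{main}(i). The examples are in Section~\ref{examples}.

\subsection{Open problems}

We do not determine the least dimension of a normal counterexample to Conjecture~\ref{conj}. It lies between $3$ and $7$. Theorem~\ref{picard} leaves open the case of Picard rank $1$ in dimensions above $27$.

\section{Notation and elementary properties}\label{notation}

We work over $\C$. Throughout, $\dim V=2n$ and $X\subset\P(V)$ is an irreducible Legendrian variety of dimension $d=n-1\ge1$. (For $d=0$ Theorem~\ref{main}(i) is trivial.) At a smooth point $x\in\hX$ we write $T_x=T_x\hX$. Then $x\in T_x=T_x^\perp$.

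An indecomposable $X$ is nondegenerate, that is, $\hX$ spans $V$ \cite[Prop.~E.3]{Bu09}. For nondegenerate $X$, no nonzero vector lies in $T_x$ for all general $x$, since it would be perpendicular to $\hX$.

\subsection{Dual varieties}\label{duality}

Let $Y\subset E$ be an irreducible cone and $u=\dim E$. We write $\Gamma^0\subset E^*$ for the annihilator of a subspace $\Gamma\subset E$. At a smooth point $y\in Y$ let $N_y=(T_yY)^0$ be the conormal space. The \textbf{dual cone} $Y^*\subset E^*$ is the closure of the union of the $N_y$.

Each $\eta\in N_y$ defines the second fundamental form $\II_\eta(v,w)=\pair{\eta}{\pd_v\pd_w y}$ on $T_yY$, computed in any local parametrisation. Its kernel $\Gamma(y,\eta)$ contains $y$. Let $\gamma$ be the least value of $\dim\Gamma(y,\eta)$. We use the following classical facts (see \cite{GH,Te}):
\begin{itemize}
\item $\dim Y^*=u-\gamma$ and $Y^{**}=Y$;
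\item $\gamma=\dim Y$ only if $Y$ is linear;
\item for general $y$, the common kernel of the forms $\II_\eta$ is the closure of the fibre of the Gauss map of $Y$ through $y$.
\end{itemize}

\subsection{Detecting singular points}

We use Zariski's Main Theorem in the following form.

\begin{lem}\label{zmt}
Let $\Phi\colon M\to\hX$ be a birational morphism. Suppose that $r\in M$ is a smooth point, isolated in its fibre, at which $\Phi$ is not an immersion. Then $\hX$ is singular at $\Phi(r)$.
\end{lem}

\begin{proof}
Otherwise $\hX$ is normal at $\Phi(r)$, and $\Phi$ is a local isomorphism at $r$.
\end{proof}

\section{Compatible contact structures}\label{compatible}

In this section $X$ is indecomposable. Consider the associative algebra
\[
A=\{a\in\operatorname{End}(V)\mid aT_x\subset T_x\text{ for all smooth }x\in\hX\}.
\]
It does not depend on $\omega$. For $a\in A$ the vector field $x\mapsto ax$ is tangent to $\hX$, so $\exp(a)$ preserves $\hX$.

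Let $A^+\subset A$ consist of the elements with $\omega(av,w)=\omega(v,aw)$. These are the weks-symplectic infinitesimal automorphisms of \cite{Bu07}. Because $T_x=T_x^\perp$, the map $a\mapsto\omega_a:=\omega(a\,\cdot,\cdot)$ identifies $A^+$ with the space of skew forms vanishing on all the $T_x$. Note that $A^+$ contains every polynomial in any one of its elements.

The next lemma adapts the treatment of semisimple elements in \cite[Thm~F.2]{Bu09}.

\begin{lem}\label{local}
We have $A=\C\oplus\gotn$, where $\gotn$ is a nilpotent ideal.
\end{lem}

\begin{proof}
As $A$ is finite dimensional, it suffices to exclude an idempotent $\epsilon\neq0,1$. Let $\hX_1$ and $\hX_2$ be the closures of $\epsilon\hX$ and $(1-\epsilon)\hX$. Since $T_x=\epsilon T_x\oplus(1-\epsilon)T_x$, their dimensions add up to $n$. Hence $\hX=\hX_1\times\hX_2$. At a smooth point $x=x_1+x_2$ both $x_i$ lie in $T_x$, so $\omega(x_1,x_2)=0$. The cones $\hX_i$ span $\epsilon V$ and $(1-\epsilon)V$, which are therefore perpendicular. Thus $X$ is decomposable, a contradiction.
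\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Put $\gotn^+=\gotn\cap A^+$, so that $A^+=\C\oplus\gotn^+$. The form $\omega_a$ is degenerate exactly when $a\in\gotn^+$. So $\ccC(X)$ is the affine space of forms $\omega_{1+m}$ with $m\in\gotn^+$.

(i) The unipotent group $1+\gotn=\exp\gotn$ preserves $\hX$. Its image $N\subset G$ is normal, because $A$ and its radical $\gotn$ depend only on $X$. For $m\in\gotn^+$ the element $g=(1+m)^{1/2}\in1+\gotn$ is a polynomial in $m$, so $g^*\omega=\omega_{1+m}$. This proves transitivity. The dimension formula follows from $\dim G_\omega=\dim I_2(X)$ \cite[Thm~A.9]{Bu09}.

(ii) The preimage in $\mathbf{GL}(V)$ of a reductive subgroup is reductive. It acts linearly on the forms $\omega_a$, $a\in A^+$, and preserves the hyperplane of degenerate forms. An invariant complementary line is the required contact structure.

(iii) If $\gotn^+\neq0$, the last nonzero power of one of its nonzero elements is an $a\in A^+$ with $a\ne0$ and $a^2=0$. Then $(\ker a)^\perp=\operatorname{im}a\subset\ker a$. The form $\omega_a$ descends to a symplectic form on $V/\ker a$, and $V\to V/\ker a$ is an isotropic projection. Conversely, an isotropic projection gives a nonzero degenerate form $p^*\sigma=\omega_a$, so $0\ne a\in\gotn^+$.

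Finally, suppose that $a\in\gotn^+$ and that the group $\exp(\C a)$ preserves $\omega_{1+m}$ up to scale. Differentiating, we find that $2a+am+ma$ is a multiple of $1+m$. It lies in $\gotn$, so it vanishes. By induction $a\in\gotn^j$ for every $j$, and $a=0$.
\end{proof}

\section{Preservation of the contact structure}\label{preservation}

In this section $X$ is nondegenerate and has an isotropic projection $p\colon V\to E$. We bound its singular locus from below. Set
\[
Y=\overline{p(\hX)},\qquad U=(\ker p)^\perp\subset\ker p,\qquad u=\dim E.
\]
The pairing $\pair{\eta}{pv}=\omega(\eta,v)$ identifies $U$ with $E^*$, so $N_y$ and $Y^*$ lie in $U$. For each Lagrangian subspace $\Lambda\subset V$ we have
\begin{equation}\label{annih}
\Lambda\cap U=p(\Lambda)^0.
\end{equation}

The cone $Y$ is isotropic and spans $E$. Hence no nonzero vector lies in all its general tangent spaces. In particular $Y$ is not linear, and
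\begin{equation}\label{dims}
4\le2\dim Y\le u\le n.
\end{equation}

\subsection{Limits of tangent spaces}

Call a smooth point $x\in\hX$ \textbf{good} if $y=p(x)$ is a smooth point of $Y$ and $p(T_x)=T_yY$. By generic smoothness there is a dense open cone $Y^\circ\subset Y$ such that, for $y\in Y^\circ$, the fibre $\hX_y=\hX\cap p^{-1}(y)$ is nonempty and its good points are dense. The following lemma refines the limit argument of \cite[Thm~F.2, part~IV]{Bu09}.

\begin{lem}\label{limit}
Let $y\in Y^\circ$, $\eta\in N_y$ and $\Gamma=\Gamma(y,\eta)$.
\begin{itemize}
\item[(a)] We have $\hX_y+\eta=\hX_y$ and $\eta\in\hX$. In particular $Y^*\subset\hX$.
\item[(b)] Suppose that $\hX$ is smooth at $\eta$. Then $\hX_y\subset T_\eta$, $p(T_\eta)=\Gamma$ and $\dim\Gamma=\gamma$. Moreover $Y^*$ is smooth at $\eta$ and equals $\hX\cap U$ near $\eta$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a polynomial $\varphi$ on $E$ which vanishes on $Y$ and has $\ud\varphi_y=\eta$. Since $\varphi\circ p$ vanishes on $\hX$, its Hamiltonian vector field $x\mapsto\ud\varphi_{p(x)}\in U$ is tangent to $\hX$. Its flow $x\mapsto x+s\,\ud\varphi_{p(x)}$ therefore preserves $\hX$. This gives the invariance in (a), and $\eta=\lim_{s\to\infty}(x+s\eta)/s$ for any $x\in\hX_y$.

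Let $x\in\hX_y$ be good, and let $H\colon E\to U$ be the Hessian of $\varphi$ at $y$. As a bilinear form on $T_yY$ it equals $-\II_\eta$. Differentiating the flow gives
\[
T_{\eta+x/s}=T_{x+s\eta}=\{v+sH(pv)\mid v\in T_x\}.
\]
Take $v\in T_x$ with $pv\in\Gamma$. Then $H(pv)\in N_y=T_x\cap U$ by \eqref{annih}. Applying the formula to $v-sH(pv)$ shows that $v\in T_{\eta+x/s}$ for all $s\ne0$. As $\hX$ is smooth at $\eta$, we may let $s\to\infty$ and obtain
\[
T_x\cap p^{-1}(\Gamma)\subset T_\eta.
\]
In particular $x\in T_\eta$ and $\Gamma\subset p(T_\eta)$.

The scheme $\hX\cap U$ contains $Y^*$, and its tangent space at $\eta$ is $p(T_\eta)^0$. Hence
\[
\dim Y^*\le u-\dim p(T_\eta)\le u-\dim\Gamma\le u-\gamma=\dim Y^*.
\]
All these are equalities, which proves (b).
\end{proof}

\begin{cor}\label{copy}
For every $y\in Y$ the point $\sigma(y,\cdot)\in U$ is singular on $\hX$. Hence $\dim\Sing\hX\ge\dim Y$.
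\end{cor}

\begin{proof}
We may assume $y\in Y^\circ$. Differentiating $\sigma(y,\pd_wy)=0$ and using isotropy gives $\II_\eta=0$ for $\eta=\sigma(y,\cdot)\in N_y$. So $\dim\Gamma(y,\eta)=\dim Y>\gamma$.
\end{proof}

This corollary is essentially in \cite{Bu07}. To go further we must study the cases $\dim Y=2$ and $\dim Y=3$.

\subsection{Projection onto a curve}

\begin{prop}\label{curve}
If $\dim Y=2$, then $U\subset\Sing\hX$ or $\dim\Sing\hX\ge n-2$.
\end{prop}

Let $B\subset\P(E)$ be the curve with cone $Y$. For general $b\in B$, regarded as a line in $E$, let $\Theta_b\subset E$ be the tangent plane to $Y$ along $b$, and let $N_b=\Theta_b^0$. A fixed nonzero vector of $E$ lies in only finitely many $\Theta_b$. Equivalently:
\begin{equation}\label{finite}
\text{a fixed hyperplane of $U$ contains $N_b$ for only finitely many $b$.}
\end{equation}

\begin{lem}\label{pencil}
There is no dominant rational map $\beta\colon U\dashrightarrow B$ whose derivative at a general point $\eta$ vanishes on $N_{\beta(\eta)}$.
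\end{lem}

\begin{proof}
If $\beta$ exists, then $B$ is rational. In a rational coordinate $\lambda$ on $B$, write $\beta=P/Q$ with coprime polynomials $P,Q$. For general $\lambda$, the constant vector fields from $N_\lambda$ are tangent to the hypersurface $P=\lambda Q$. So the polynomial $P-\lambda Q$ is invariant under translation by $N_\lambda$.

Let $P_m,Q_m$ be the homogeneous parts of degree $m=\max(\deg P,\deg Q)$. Then $P_m-\lambda Q_m$ is a nonzero form on the plane $U/N_\lambda$. It is therefore a product of linear forms belonging to $\Theta_\lambda$. By \eqref{finite}, $P_m$ and $Q_m$ have no common factor.

Each hyperplane in $\{P_m=\lambda Q_m\}$ thus contains a component of the codimension $2$ locus $\{P_m=Q_m=0\}$. Infinitely many of these hyperplanes contain the same component, and so belong to one pencil. This pencil is a line in $\P(E)$ which meets infinitely many tangent lines of $B$. The projection of $B$ from this line has zero derivative, so $B$ is a plane curve. This contradicts $u\ge4$.
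\end{proof}

Write $n=u+k$ and choose a splitting $V=E\oplus V_0\oplus U$, with coordinates $x=(y,z,\eta)$ and $z=(z_+,z_-)\in\C^k\times\C^k$, such that
\begin{equation}\label{primitive}
\omega=\ud\bigl(\pair{\eta}{\ud y}+z_-\cdot\ud z_+\bigr).
\end{equation}
We remain free to change the symplectic coordinates on $V_0$.

Let $F_b$ be the closure of $\hX\cap p^{-1}(b\setminus0)$. For general $b$ this is a cone of pure dimension $n-1$, invariant under translation by $N_b$.

\begin{lem}\label{boundary}
If $U\not\subset\Sing\hX$, then $F_b\cap U=N_b$ for general $b$.
\end{lem}

\begin{proof}
It is enough to find a dense Zariski open set $\Omega\subset U$ which misses the general $F_b$. Indeed, if the $N_b$-invariant cone $F_b\cap U$ is larger than $N_b$, it contains a hyperplane through $N_b$. The set $U\setminus\Omega$ contains finitely many hyperplanes, so \eqref{finite} excludes this.

If $U\not\subset\hX$, take $\Omega=U\setminus\hX$. From now on assume $U\subset\hX$.

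\smallskip
\emph{Step 1: expansion along $U$.}
If $\eta\in U$ is a smooth point of $\hX$, then $U\subset T_\eta\subset\ker p$. We can therefore choose $z_+$ so that $(\eta,z_+)$ are local coordinates on $\hX$ at a general point of $U$. Let $\Omega\subset U$ be the open cone of smooth points of $\hX$ where this holds. Along $\Omega$ we have a Taylor expansion
\[
y(\eta,z_+)=\sum_{|\alpha|\ge2}y_\alpha(\eta)\,z_+^\alpha .
\]
There are no terms of lower order, because $U\subset T_\eta\subset\ker p$. The coefficient $y_\alpha$ is a regular map $\Omega\to E$, homogeneous of the negative degree $1-|\alpha|$. By \eqref{primitive}, the derivative $\pd y/\pd\eta$ is symmetric.

\smallskip
\emph{Step 2: the leading term along an arc.}
Suppose that $b$ is general and $\bar\eta\in F_b\cap\Omega$. Choose a holomorphic arc $x(\tau)=(y(\tau),z(\tau),\eta(\tau))$ in $F_b$, with $x(0)=\bar\eta$ and $y(\tau)\neq0$ for $\tau\ne0$. Keeping $\eta$ as a free variable, write
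\[
y(\eta,z_+(\tau))=\tau^{q}h(\eta)+O(\tau^{q+1}),\qquad h\not\equiv0.
\]
The map $h$ is a finite linear combination of the $y_\alpha$. It takes values in $Y$ and its derivative is symmetric.

For small $v\in N_b$ the point $x(\tau)+v$ lies in $\hX$. Hence $y(\eta(\tau)+v,z_+(\tau))=y(\tau)$. Dividing by $\tau^q$ and letting $\tau\to0$ gives
\begin{equation}\label{hconst}
h(\bar\eta+v)=h(\bar\eta)\qquad\text{for small }v\in N_b.
\end{equation}

\smallskip
\emph{Step 3: the form of $h$.}
Suppose that $\beta=[h]\colon U\dashrightarrow B$ is dominant. The derivative of $h$ at a general $\eta$ has image in $\Theta_{\beta(\eta)}$. By symmetry it vanishes on $N_{\beta(\eta)}$, contrary to Lemma~\ref{pencil}. So $h$ takes values in one line $\C\ell_0$.

By symmetry again, each homogeneous component of $h$ depends only on $\pair{\eta}{\ell_0}$. The degrees are negative, so
\[
h(\eta)=R\bigl(1/\pair{\eta}{\ell_0}\bigr)\,\ell_0
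\]
for a nonconstant polynomial $R$. As $h$ is regular on $\Omega$, the hyperplane $\pair{\eta}{\ell_0}=0$ is one of the finitely many in $U\setminus\Omega$. By \eqref{hconst} it contains $N_b$. This contradicts \eqref{finite}, since $b$ is general.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{curve}]
Assume $U\not\subset\Sing\hX$. We shall find an analogue of the cuspidal edge of a developable surface.

\smallskip
\emph{Step 1: a birational model.}
Replace $B$ by a small Zariski open subset. We may then use $b$ as an \'etale coordinate, and choose a regular generator $\ell(b)$ of the line $b$ such that $\ell,\ell',\dots,\ell^{(u-1)}$ is a basis of $E$. Put
\[
y=t\,\ell(b),\qquad \eta_i=\pair{\eta}{\ell^{(i)}(b)},
\]
so that $N_b=\{\eta_0=\eta_1=0\}$. After shrinking $B$, the $F_b$ are the fibres of an irreducible closed subvariety of $B\times\hX$, which is birational to $\hX$. By translation invariance this subvariety is $M\times\C^{u-2}$. Here $M$ lies in the space with coordinates $(b,t,z,\eta_0,\eta_1)$, and the second factor has coordinates $\eta_2,\dots,\eta_{u-1}$.

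The fibre $M_b$ is a cone of dimension $k+1$. By Lemma~\ref{boundary}, it has no nonzero point with $t=0$ and $z=0$. The image of $M_b\cap\{t=0\}$ in $V_0$ is a cone of dimension at most $k$, so it meets a general Lagrangian subspace only at $0$. Choose new symplectic coordinates in which this subspace is $z_+=0$. Then $M_b$ has no nonzero point with $t=0$ and $z_+=0$. This is an open condition on $b$, so we may assume it for all $b$. Hence
\[
(b,t,z_+)\colon M\to B\times\C^{k+1}
\]
is finite and surjective.

Replace $M$ by its normalisation, and let $\Phi\colon M\times\C^{u-2}\to\hX$ be the resulting birational morphism. At a general point of a component of $\{t=0\}$, the variety $M$ has holomorphic coordinates $(b,\tau,z_+)$ with $t=\tau^m$. The functions $z_-,\eta_0,\eta_1$ are holomorphic in them.

\smallskip
\emph{Step 2: points where $\Phi$ is not an immersion.}
By \eqref{primitive}, the form $\eta_0\,\ud t+t\eta_1\,\ud b+z_-\cdot\ud z_+$ is closed. This gives
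\[
m\eta_1+\tau\,\pd_\tau\eta_1=m\,\pd_b\eta_0,\qquad
\pd_bz_-=t\,\pd_{z_+}\eta_1 .
\]
So along $\tau=0$ the components of $\pd_b\Phi$ satisfy
\[
\pd_by=0,\quad \pd_bz=0,\quad
\pair{\pd_b\eta}{\ell}=\pd_b\eta_0-\eta_1=0,\quad
\pair{\pd_b\eta}{\ell'}=\pd_b\eta_1-\eta_2 .
\]
On the submanifold $S=\{\tau=0,\ \eta_2=\pd_b\eta_1\}$, of dimension $n-2$, we thus have $\pd_b\Phi\in N_b$. The derivatives of $\Phi$ in $\eta_2,\dots,\eta_{u-1}$ already span $N_b$. So $\Phi$ is not an immersion at any point of $S$.

\smallskip
\emph{Step 3: the fibres through $S$.}
Suppose that a point of $S$ is not isolated in its fibre. Along the fibre $\tau=0$, while $z_+$ and $\eta$ are constant, so $b$ varies. Thus $\pair{\eta}{\ell(b)}=\eta_0(b,0,z_+)$ identically in $b$, which implies $\eta_3=\pd_b^3\eta_0$. As $u\ge4$, the coordinate $\eta_3$ is free on $S$. So this happens only on a hypersurface of $S$.

By Lemma~\ref{zmt}, the rest of $S$ maps into $\Sing\hX$, with discrete fibres. Hence $\dim\Sing\hX\ge n-2$.
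\end{proof}

\subsection{Projection onto a surface}

\begin{prop}\label{surface}
If $\dim Y=3$, then $\dim\Sing\hX\ge4$.
\end{prop}

\begin{proof}
Suppose that $\dim\Sing\hX\le3$. We have $n\ge u\ge6$, and $\gamma$ is $1$ or $2$.

\smallskip
\emph{Case $\gamma=1$.}
For $y\in Y^\circ$, the determinant of $\II_\eta$ on $T_yY/\C y$ is a quadratic form in $\eta\in N_y$. Its zero set has dimension at least $u-4$, and lies in $\Sing\hX$ by Lemma~\ref{limit}. The corresponding pairs $([y],\eta)$ form a family of dimension at least $u-2$. A nonzero $\eta$ is conormal along at most a curve of the surface $\P(Y)$. Hence $u-3\le3$. So $u=6$ and $Y$ is Lagrangian in $E$.

Identify $U$ with $E$ through $\sigma$, so that $N_y=T_yY$. In this case $\perp$ refers to $\sigma$. By Corollary~\ref{copy}, $Y$ is a component of $\Sing\hX$. Since $\II_\eta=0$ for $\eta=y$, the quadratic form above descends to the plane $T_yY/\C y$, where it has a nontrivial zero. Thus a general $y\in Y$ lies on a $2$-dimensional subspace contained in $\Sing\hX$, hence in $Y$.

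So an open piece of $Y$ is swept out by a holomorphic family of planes $L_c$, with bases $e_1(c),e_2(c)$. We take $c$ general. At a general point $y=\alpha_1e_1+\alpha_2e_2$ we have
\begin{equation}\label{ruled}
T_yY=L_c+\C(\alpha_1e_1'+\alpha_2e_2').
\end{equation}
The vectors $e_1,e_2,e_1',e_2'$ are independent, for otherwise $T_yY$ would be constant along $L_c$ and $\gamma\ge2$. By isotropy they form a basis of $L_c^\perp$. In particular $L_c^\perp\subset Y^*$, and $\sigma(e_1',e_2')\ne0$. Differentiating $\sigma(e_i,e_j')=0$ gives
\[
\sigma\bigl(e_i(c),e_j(c+s)\bigr)=-\tfrac12s^2\,\sigma(e_i',e_j')+O(s^3).
\]
This $2\times2$ matrix is invertible for small $s\neq0$. Therefore $E=L_c\oplus L_{c+s}^\perp$.

The plane $L_c^\perp\cap L_{c+s}^\perp$ is then a complement to $L_c$ in $L_c^\perp$. By \eqref{ruled}, its general point $\eta$ lies in $N_y$ for some $y\in Y^\circ$. The hypersurface $Y^*$ is singular at $\eta$, since it contains two subspaces through $\eta$ which span $E$. By Lemma~\ref{limit},
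\[
L_c^\perp\cap L_{c+s}^\perp\subset\Sing\hX.
\]
The triples $(c,s,\eta)$ form a family of dimension $4$. A nonzero $\eta$ lies in $L_c^\perp$ only for a discrete set of $c$, because $Y$ spans $E$. Hence $\dim\Sing\hX\ge4$, a contradiction.

\smallskip
\emph{Case $\gamma=2$.}
For general $y$, the $\II_\eta$ form a nonzero linear space of degenerate quadratic forms on the plane $T_yY/\C y$. They are therefore multiples of one square. By \S\ref{duality}, the general fibres of the Gauss map of $Y$ are open in planes $\Gamma_c$, parametrised by a smooth curve $C$. The conormal space along $\Gamma_c$ is a constant $N_c$. Let $F_c$ be the closure of $\hX\cap p^{-1}(\Gamma_c\cap Y^\circ)$. For general $c$ it has pure dimension $n-1$. We first show that it is linear.

Since $\dim Y^*=u-2\ge4$, a general point of $Y^*$ is smooth on $\hX$. Choose such points $\eta(c)\in N_c$, locally holomorphic in $c$, and put $\Lambda_c=T_{\eta(c)}$. Lemma~\ref{limit} and \eqref{annih} give
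\[
F_c\subset\Lambda_c,\qquad p(\Lambda_c)=\Gamma_c,\qquad\Lambda_c\cap U=\Gamma_c^0 .
\]
Moreover $\Gamma_c^0\not\subset\hX$. Otherwise, as $\hX\cap U=Y^*$ near $\eta(c)$, comparing dimensions would give $Y^*=\Gamma_c^0$, and $Y$ would be linear.

The derivative of the family of Lagrangian subspaces $\Lambda_c$ is the quadratic form $Q_c(x)=\omega(x,x')$ on $\Lambda_c$. Here $x'$ is the derivative of any section of the family through $x$. It is nonzero for general $c$, because $\Gamma_c$ moves. It vanishes at a general point $x\in F_c$, where the section can be taken inside $\hX$, so that $x,x'\in T_x$. It also vanishes on $\Gamma_c^0$, where the section can be taken inside $U$. So $F_c$ is a union of components of the quadric $\{Q_c=0\}$, but not the whole quadric. Hence $F_c$ is a hyperplane in $\Lambda_c$.

After shrinking $C$, the $F_c$ form a vector bundle, with a birational morphism $\Phi$ to $\hX$. Let $\delta_c\colon F_c\to V/F_c$ be the derivative of this family. Then $\Phi$ is not an immersion along $\ker\delta_c$. For general $x\in F_c$ the space $T_x=F_c+\C\delta_c(x)$ is Lagrangian. So $\delta_c$ takes values in the plane $F_c^\perp/F_c$, and $\dim\ker\delta_c\ge n-3$.

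A nonzero vector lies in only finitely many $F_c$, since otherwise it would lie in all general $T_x$. By Lemma~\ref{zmt}, the spaces $\ker\delta_c$ sweep out a subset of $\Sing\hX$ of dimension at least $n-2\ge4$. This is again a contradiction.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
If there are two compatible contact structures, then $X$ has an isotropic projection by Theorem~\ref{structure}(iii). By \eqref{dims}, $d=n-1\ge3$ and $\dim Y\ge2$. Apply Proposition~\ref{curve} if $\dim Y=2$, Proposition~\ref{surface} if $\dim Y=3$, and Corollary~\ref{copy} if $\dim Y\ge4$. In each case $\dim\Sing\hX\ge\min(4,n-2)$. This says that $\dim\Sing X\ge\min(3,d-2)$.
\end{proof}

\section{Examples}\label{examples}

All our counterexamples are checked by the same criterion.

\begin{lem}\label{criterion}
Suppose that $X$ is nondegenerate, has an isotropic projection, and that $\Sing X$ lies in a hyperplane. Then $X$ is indecomposable, and some one-parameter group of its projective automorphisms preserves no compatible contact structure.
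\end{lem}

\begin{proof}
If $\hX=\hX_1\times\hX_2$, then each $\hX_i$ is a cone of half dimension which spans $V_i$. It is therefore singular at $0$. So $\Sing\hX$ contains $\hX_1\times0$ and $0\times\hX_2$, and spans $V$. Hence $X$ is indecomposable, and Theorem~\ref{structure}(iii) applies.
\end{proof}

\subsection{Conormal varieties}\label{conormal}

We recall a construction from \cite[Thm~I.9]{Bu09}. For a smooth irreducible $Z\subset\P(W)$, let $X_Z\subset\P(W\oplus W^*)$ be the Legendrian variety whose cone is the closure of
\[
\{(w,\xi)\mid w\in\hat Z\setminus0,\ \xi|_{T_w\hat Z}=0\}.
\]
The open set $X_Z\setminus\P(W^*)$ is the total space of the twisted conormal bundle $N_Z^*(2)$, and its complement is $Z^*$. By biduality $X_Z$ is smooth at the smooth points of $Z^*$, so $\Sing X_Z\subset\Sing Z^*$. If $Z$ and $Z^*$ are nondegenerate, so is $X_Z$.

\begin{ex}\label{rnc}
Let $d\ge3$, and let $Z\subset\P^d$ be the rational normal curve $w_i=b^i$. The form
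\[
\sigma=(d-2)\cdot\ud w_0\wedge\ud w_d-d\cdot\ud w_1\wedge\ud w_{d-1}
\]
vanishes on the tangent planes of $\hat Z$. So $(w,\xi)\mapsto(w_0,w_1,w_{d-1},w_d)$ is an isotropic projection of $X_Z$. Its kernel is coisotropic because it contains $W^*$. The variety $X_Z$ has dimension $d$ and satisfies Lemma~\ref{criterion}. As $Z^*$ is a hypersurface in $\P^d$, we have $\dim\Sing X_Z\le d-2$. For $d=3$ this is the threefold of the introduction.
\end{ex}

\subsection{Quadric bundles}

The next variety is the envelope of a family of Lagrangian subspaces.

\begin{ex}\label{quadric}
Let $k\ge1$ and $E=\C^4$, and give $V=E\oplus\C^{2k}\oplus E^*$ the form \eqref{primitive}. Put $\ell(b)=(1,b,b^2,b^3)$. Let $\hX$ be the closure of the set of points
\[
\bigl(t\,\ell(b),\ (w,bw),\ \eta\bigr),\qquad b,t\in\C,\quad w\in\C^k,\quad \eta\in E^*,
\]
which satisfy
\[
\pair{\eta}{\ell(b)}=0,\qquad 2t\pair{\eta}{\ell'(b)}=w\cdot w .
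\]
This is an irreducible cone of dimension $k+4$. On it
\[
\pair{\eta}{\ud y}+z_-\cdot\ud z_+=\tfrac12(w\cdot w)\,\ud b+b\,w\cdot\ud w=\ud\bigl(\tfrac12b\,w\cdot w\bigr),
\]
so $X$ is Legendrian of dimension $d=k+3$. The cone contains $E^*$ and all $\ell(b)$, and every pair $(b,w)$ occurs. Hence it spans $V$. Its image in $E$ is the cone over the twisted cubic, so $V\to E$ is an isotropic projection.

Near $b=\infty$ use the variables $1/b$, $tb^3$, $bw$ and the generator $b^{-3}\ell(b)$. The equations keep their form, up to the sign of $w\cdot w$. So they define a bundle of quadric cones in $\P^1\times V$, which maps properly onto $\hX$. Its total space is smooth where $(t,w)\ne0$. On that set $b\in\P^1$ is a regular function of $(y,z)$. Therefore $\hX\setminus E^*$ is smooth, and
\[
\Sing X\subset\P(E^*)=\P^3 .
\]
Thus $X$ satisfies Lemma~\ref{criterion}.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
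Take Example~\ref{rnc} for $d=3,4$ and Example~\ref{quadric} for $d\ge5$. Then $\dim\Sing X\le\min(3,d-2)$, and equality follows from part (i).
\end{proof}

\subsection{A normal counterexample}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Let $Z=\P^1\times\P^1\times\P^1\subset\P(W)=\P^7$ and $X=X_Z\subset\P^{15}$. The Segre variety $Z$ is itself Legendrian \cite{LM}, so $W\oplus W^*\to W$ is an isotropic projection. Lemma~\ref{criterion} applies, and it remains to describe the singularities.

Regard $W^*$ as the polynomials in $s_1,s_2,s_3$ of degree at most $1$ in each variable. A dense subset of $\hX$ consists of the pairs $(t\,\nu(w),\xi)$, where $w\in\C^3$, the vector $\nu(w)$ lists the eight squarefree monomials in $w$, and $\xi$ is singular at $w$.

Consider the affine chart of $X$ on which the coefficient of $s_1s_2s_3$ in $\xi$ equals $1$. Since $W^*$ is an irreducible representation of $\mathbf{SL}_2^3$, the translates of this chart cover $X\cap\P(W^*)$, and hence $\Sing X$. The translations of $\C^3$ act on the chart, and act simply transitively on the three quadratic coefficients of $\xi$. So the chart is $\C^3\times S$, where $S$ is the locus on which these coefficients vanish. On the dense part of $S$ we have
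\[
\xi=s_1s_2s_3-w_2w_3s_1-w_1w_3s_2-w_1w_2s_3+2w_1w_2w_3 .
\]
Hence the coordinate ring of $S$ is
\[
\C[\,t,\ tw_i,\ w_iw_j\ (i\neq j),\ w_1w_2w_3\,]\subset\C[t,w_1,w_2,w_3].
\]

We claim that it is spanned by the monomials $t^{a_0}w_1^{a_1}w_2^{a_2}w_3^{a_3}$ with $a_i\le a_0+a_j+a_k$ whenever $\{i,j,k\}=\{1,2,3\}$. The generators satisfy these inequalities.

Conversely, take such a monomial. If $a_i>a_j+a_k$ for some $i$, divide by $tw_i$ until equality holds. After removing the remaining power of $t$, we may assume that $a_0=0$ and that $a_1,a_2,a_3$ satisfy the triangle inequalities. If their sum is odd, the inequalities are strict and we may divide by $w_1w_2w_3$. If the sum is even, the monomial is the product of the three factors $(w_iw_j)^{(a_i+a_j-a_k)/2}$. This proves the claim.

The exponents are thus all the lattice points of a rational polyhedral cone. So $S$ is a normal affine toric variety.
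\end{proof}

\subsection{Smooth linear sections}

We use two published results.
\begin{itemize}
\item A general hyperplane section of an irreducible Legendrian variety projects onto a Legendrian variety. The projection is injective, and is an isomorphism on the smooth locus \cite{Bu08}, \cite[Thm~A.14 and \S I.1]{Bu09}.
\item If $M\subset\P^D$ is smooth, connected and locally closed, and $M'$ is a general hyperplane section, then $H^i(M,\Z)\simeq H^i(M',\Z)$ for $i<\dim M'$ \cite[II.1.2]{GM}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{picard}]
Put $r=e(\rho-1)$ and choose $m>r+e$. Let
\[
Z=(\P^e)^{\rho-1}\times\P^{m-1}\subset\P(W)=\P^D
\]
be the Segre variety, with hyperplane class $H$. Every tangent hyperplane contains a fibre $\P^{m-1}$. So $Z^*$ has codimension at least $m-r>e$ in $\P(W^*)$, and therefore also in the $D$-dimensional variety $X_Z$.

Take a general hyperplane section and project, $D-e$ times. The resulting section $X'$ misses $Z^*$. It is a smooth irreducible Legendrian variety of dimension $e$, isomorphic to a linear section of the vector bundle $M=X_Z\setminus Z^*$ over $Z$.

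As $e\ge3$, we get $H^1(X',\Z)=0$ and $H^2(X',\Z)\simeq H^2(Z,\Z)=\Z^\rho$. All these classes are algebraic, so $\operatorname{Pic}X'=\Z^\rho$.

We have $\det N_Z=K_Z+(D+1)H$, and $M$ is the total space of $N_Z^*(2)$. So $K_M$ is the pull-back of $2K_Z+(2\dim Z+1-D)H$. By adjunction, $K_{X'}$ is the pull-back of
\[
2K_Z+(2\dim Z+1-e)H .
\]
This class has degree $2r-1-e>0$ on $\P^{m-1}$ and degree $2r+2m-3e-3>0$ on each $\P^e$. It is therefore ample. The map $X'\to Z$ is finite, because it is proper with affine fibres. Hence $K_{X'}$ is ample.
\end{proof}

\begin{thebibliography}{Bu09}

\bibitem[Bu06]{Bu06} J.~Buczy\'nski, \emph{Legendrian subvarieties of projective space}, Geom. Dedicata 118 (2006), 87--103.

\bibitem[Bu07]{Bu07} J.~Buczy\'nski, \emph{Toric Legendrian subvarieties}, Transform. Groups 12 (2007), 631--646.

\bibitem[Bu08]{Bu08} J.~Buczy\'nski, \emph{Hyperplane sections of Legendrian subvarieties}, Math. Res. Lett. 15 (2008), 623--629.

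\bibitem[Bu09]{Bu09} J.~Buczy\'nski, \emph{Algebraic Legendrian varieties}, Dissertationes Math. 467 (2009); arXiv:0805.3848.

\bibitem[GH79]{GH} P.~Griffiths and J.~Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) 12 (1979), 355--452.

\bibitem[GM88]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem[JJ04]{JJ} S.~Janeczko and Z.~Jelonek, \emph{Linear automorphisms that are symplectomorphisms}, J. London Math. Soc. (2) 69 (2004), 503--517.

\bibitem[LM07]{LM} J.~M.~Landsberg and L.~Manivel, \emph{Legendrian varieties}, Asian J. Math. 11 (2007), 341--359.

\bibitem[Te05]{Te} E.~Tevelev, \emph{Projective Duality and Homogeneous Spaces}, Springer, 2005.

\end{thebibliography}
\end{document}
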